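\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Density of wavenumber resonances]{The exact density of wavenumber resonances\\ for the Rayleigh system in a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic number of wavenumber resonances, or leaky modes, of the Rayleigh system in a half space with a heterogeneous slab. The Lam\'e parameters need only be of bounded variation. Let $H$ be the thickness of the slab and $H_S\le H$ the depth down to which the shear modulus varies. For every frequency outside a countable set, the number of resonances in a disc of radius $r$ is $8(H+H_S)r/\pi+o(r)$, and at no frequency is it asymptotically larger. This corrects and extends the law $16Hr/\pi$ stated by de Hoop and Iantchenko for $C^3$ parameters. We show that exceptional frequencies do occur, and that a sign condition at the base of the slab excludes them.
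\end{abstract}

\maketitle

\section{Introduction}

In one dimension, the number of scattering resonances in a large disc measures the size of the scatterer. For a Schr\"odinger operator the resonances are the zeros of an entire function. Their density is given by its exponential type, and the type is read off from the support of the potential. An upper bound for the type follows from growth estimates for solutions. The lower bound is a uniqueness statement: a potential cannot reflect exponentially less than its support allows.

For Rayleigh waves in a stratified half space one fixes the frequency $\omega>0$ and continues analytically in the horizontal wavenumber $\xi$. The resulting wavenumber resonances are the leaky modes of seismology. They are the zeros of the Rayleigh determinant on a four-sheeted Riemann surface, and their projections are the zeros of an entire function $F$, the product of this determinant over the sheets. Here the lower bound is more delicate. One of the four factors is governed by the determinant of a $2\times2$ reflection matrix. As $\xi\to\infty$, \textit{P}- and \textit{S}-waves decay at the same rate, so the two terms of that determinant can cancel.

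We take the mass density equal to one. The Lam\'e parameters $\lambda,\mu$ are real functions of bounded variation of the vertical coordinate $Z\le0$. They equal constants $\lambda_0,\mu_0$ near $-\infty$ and satisfy
\begin{equation}\label{ell}
 \inf\mu>0,\qquad \inf(3\lambda+2\mu)>0 .
\end{equation}
In particular, layered media are included. We write $\sigma=\lambda+2\mu$, $\sigma_0=\lambda_0+2\mu_0$, and
\begin{align*}
 H_S&=\min\{h\ge0:\ \mu=\mu_0\text{ a.e. on }(-\infty,-h)\},\\
 H_P&=\min\{h\ge0:\ \sigma=\sigma_0\text{ a.e. on }(-\infty,-h)\}.
\end{align*}
The thickness of the slab is $H=\max(H_P,H_S)$. Let $\cN(r,\omega)$ be the number of zeros of $F$ in $|\xi|\le r$, with multiplicity. De Hoop and Iantchenko \cite{dHI}, who introduced $F$, state for $C^3$ parameters that
\begin{equation}\label{old}
 \cN(r,\omega)=\frac{16H}{\pi}\,r+o(r),\qquad r\to\infty .
\end{equation}

Our main results are Theorems~\ref{main}--\ref{exceptional}. First, $\cN(r,\omega)/r$ has a limit for every $\omega>0$, and the limit is at most $8(H+H_S)/\pi$. Thus \eqref{old} fails at every frequency when $H_S<H$, however smooth the parameters are. Second, for every medium as above,
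\begin{equation}\label{new}
 \cN(r,\omega)=\frac{8(H+H_S)}{\pi}\,r+o(r),\qquad r\to\infty,
\end{equation}
for all $\omega>0$ outside a countable set. No nondegeneracy is assumed at the base of the slab, where the perturbation may jump, vanish to infinite order, or change sign infinitely often. Third, if $H_S=H$ and the perturbations of $\mu$ and $\lambda+\mu$ have a common sign near the base, then \eqref{new} holds for every $\omega>0$. Fourth, the exceptional set cannot be dispensed with. For any prescribed $\omega$ there is a slab with $H_S=H>0$ and $\cN(r,\omega)\le12Hr/\pi+o(r)$.

To prove \eqref{new} we let the frequency vary. If the density fell short by a fixed amount at infinitely many frequencies in a bounded interval, then a diagonal entry or the determinant of the reflection matrix would be exponentially small in a cone of real $(\xi,k)$, where $\omega=\ii k$. Such smallness spreads to all directions, including normal incidence, where the system decouples. This gives a contradiction when $H_P\ge H_S$. When $H_P<H_S$ we rescale at the base of the slab and obtain a functional equation without admissible solutions.

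The closest earlier work is \cite{dHI} and the paper of Sottile \cite{So}. Both use the Markushevich transform, which requires smooth parameters. The estimates on which \eqref{old} rests in \cite{dHI} bound the type of $F$ from above only. Sottile proves that $F$ is in the Cartwright class, estimates its type, and deduces results on the number of resonances and a forbidden domain. For scalar Schr\"odinger operators, counting laws were proved by Zworski \cite{Zw} and Korotyaev \cite{Ko}, and Love waves are treated in \cite{So2}. Matrix potentials were considered by Nedelec \cite{Ne}, under structural hypotheses, and by Latushkin and Pogan \cite{LP}, for square wells. The use of an auxiliary complex parameter to obtain lower bounds on resonances for most values of that parameter goes back to Christiansen \cite{Ch}. Other borrowed arguments are credited where they appear.

\section{Rayleigh system}

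We use the real form of the system in \cite[Section~2]{dHI}. A displacement $\psi=(u,w)$ has traction
$$
 T\psi=(t_1,t_2)=\big(\mu(u'-\xi w),\ \sigma w'+\lambda\xi u\big).
$$
It is a solution if $\psi$ and $T\psi$ are locally absolutely continuous and
\begin{equation}\label{system}
 t_1'=\xi(\lambda w'+\sigma\xi u)-\omega^2u,\qquad t_2'=-\xi t_1-\omega^2w .
\end{equation}
The free surface condition is $T\psi(0)=0$. The Wronskian $\{\psi,\phi\}=T\psi\cdot\phi-\psi\cdot T\phi$ of two solutions is constant. All products and forms are bilinear, and $c,C$ denote positive constants that may change from line to line.

\subsection*{Jost solutions and the Rayleigh determinant}

On an interval where $\mu$ is constant, and for arbitrary $\lambda$, let
$$
 P''=(\xi^2-\omega^2/\sigma)P,\qquad S''=(\xi^2-\omega^2/\mu)S .
$$
Substitution shows that
\begin{equation}\label{pot}
 \psi=(\xi P-S',\ \xi S-P'),\qquad T\psi=(\omega^2S-2\mu\xi w,\ \omega^2P-2\mu\xi u)
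\end{equation}
is a solution. For $\omega\ne0$ every solution has a unique such representation. Moreover,
\begin{equation}\label{wr}
 \{\psi,\tilde\psi\}=\omega^2(P'\tilde P-P\tilde P'+S'\tilde S-S\tilde S').
\end{equation}

Let $p^2=\xi^2-\omega^2/\sigma_0$ and $s^2=\xi^2-\omega^2/\mu_0$. The quasimomenta of \cite{dHI} are $\ii p$ and $\ii s$. The Jost solutions are determined by
\begin{equation}\label{jost}
 \psi_P(p)=(\xi,-p)e^{pZ}\quad(Z<-H),\qquad \psi_S(s)=(-s,\xi)e^{sZ}\quad(Z<-H_S).
\end{equation}
By \eqref{pot}, the \textit{S}-wave is indeed a plane wave up to $Z=-H_S$, and not only up to $Z=-H$. The Rayleigh determinant and its product over the sheets are
$$
 \Delta(p,s)=\det\big[T\psi_P(p),\,T\psi_S(s)\big]_{Z=0},\qquad F=\prod_{\pm,\pm}\Delta(\pm p,\pm s).
$$
This is the function $F$ of \cite{dHI}. The product is even in $p$ and in $s$, so $F$ is entire in $\xi$. The symmetry $(\xi,u,w)\mapsto(-\xi,-u,w)$ shows that $F$ is even. We abbreviate
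\begin{gather*}
 \Delta_0=\Delta(p,s),\quad \Delta_1=\Delta(-p,s),\quad \Delta_2=\Delta(p,-s),\quad \Delta_3=\Delta(-p,-s),\\
 h_0=0,\qquad h_1=2H,\qquad h_2=2H_S,\qquad h_3=2H+2H_S .
\end{gather*}

\subsection*{Energy form}

Put $\omega=\ii k$, $\zeta=(\xi,k)$ and
$$
 e_1(\psi)=\xi u+w',\qquad e_2(\psi)=\xi u-w',\qquad e_3(\psi)=u'-\xi w .
$$
On an interval $I$ we define
$$
 \fa(\psi,\phi)=\int_I\Big((\lambda+\mu)e_1(\psi)e_1(\phi)+\mu\sum_{j=2}^3e_j(\psi)e_j(\phi)+k^2\psi\cdot\phi\Big)
$$
and $\|\psi\|^2=\int_I(|\psi'|^2+|\zeta|^2|\psi|^2)$. If $\psi$ is a solution, Green's formula reads $\fa(\psi,\phi)=[T\psi\cdot\phi]_{\partial I}$.

\begin{lemma}\label{coercive}
Let $I=(-\infty,Z_0)$ or $I=\R$.
\begin{enumerate}
\item[(i)] There is a cone $\Gamma=\{\zeta\in\C^2:|\Im\zeta|<c|\Re\zeta|\}$ on which $\Re\fa(\psi,\bar\psi)\ge c\|\psi\|^2$ for $\psi\in H^1(I)$. The constants depend only on the bounds for $\lambda,\mu$.
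\item[(ii)] Let $\lambda_n,\mu_n$ converge a.e.\ within fixed bounds, let $\zeta_n\to\zeta\in\Gamma$, and let $\Phi_n\to\Phi$ in the dual of $H^1(I)$. Then the solutions of $\fa_n(W_n,\cdot)=\Phi_n$ converge in $H^1(I)$ to the solution of $\fa(W,\cdot)=\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Korn's inequality. For real $\zeta$, the integrand of $\fa(\psi,\bar\psi)$ dominates $|\xi u|^2+|w'|^2+|e_3|^2+k^2|\psi|^2$. Integration by parts gives
$$
 \int_I(|u'|^2+|\xi w|^2)\le\int_I\big(|e_3|^2+2|\xi u||w'|\big)+2|\xi uw|(Z_0).
$$
The last term, absent for $I=\R$, is at most $4(\|u'\|_2\|\xi w\|_2)^{1/2}(\|\xi u\|_2\|w'\|_2)^{1/2}$, and Young's inequality finishes the real case. Replacing $\Re\zeta$ by $\zeta$ changes the form by $O(|\Im\zeta|/|\zeta|)\|\psi\|^2$.

For (ii), write $\fa_n(W_n-W,\cdot)=\Phi_n-\Phi+(\fa-\fa_n)(W,\cdot)$. The right side tends to zero in norm by dominated convergence.
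\end{proof}

The cone $\Gamma$ is connected. We take it so narrow that the principal branches satisfy $\Re p,\Re s\ge c|\zeta|$ on it. With these branches the Jost solutions belong to $H^1$, so $\Delta_0\neq0$ on $\Gamma\setminus\{k=0\}$.

\section{Growth of the Rayleigh determinant}

\subsection{Upper bounds on all sheets}

For large $\xi$ the system has two Jordan blocks. We treat them with a parameter-dependent energy, as is customary for weakly hyperbolic equations.

\begin{lemma}\label{transfer}
Let $\xi,\omega\in\C$ with $|\xi|\ge1+|\omega|$, and let $Y=(\psi,T\psi/\xi)$ for a solution $\psi$. Then, for $Z,Z'\in[-H,0]$,
$$
 |Y(Z)|\le C\exp\big(|Z-Z'|\,|\Re\xi|+C|\xi|^{1/2}+C|\omega|\big)\,|Y(Z')| .
$$
\end{lemma}

\begin{proof}
Mollification preserves the bounds on $\lambda,\mu$, does not increase their variation, and converges in $L^1$. So we may assume that they are smooth. Let $\mathcal E$ stand for any term bounded by $C(|\lambda'|+|\mu'|+|\omega|^2/|\xi|)|Y|$. With $\hat S=t_1/\xi+2\mu w$ and $\hat P=t_2/\xi+2\mu u$, the system becomes
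$$
 u'=\xi(\hat S/\mu-w),\quad w'=\xi(\hat P/\sigma-u),\quad \hat S'=\xi\hat P+\mathcal E,\quad \hat P'=\xi\hat S+\mathcal E .
$$
Put $\alpha_\pm=\frac12(\mu^{-1}\pm\sigma^{-1})$, $v_\pm=\hat S\pm\hat P$ and $\tilde v_\pm=u\pm w\mp\frac12\alpha_+v_\pm$. This change of variables and its inverse are bounded, and
\begin{equation}\label{jordan}
 v_\pm'=\pm\xi v_\pm+\mathcal E,\qquad \tilde v_\pm'=\mp\xi\tilde v_\pm+\xi\alpha_-v_\mp+\mathcal E .
\end{equation}
For $0<\varepsilon\le2$, the logarithmic derivative of the Euclidean norm of $(v_+,v_-,\varepsilon\tilde v_+,\varepsilon\tilde v_-)$ is therefore bounded in modulus by
$$
 |\Re\xi|+C\varepsilon|\xi|+C\varepsilon^{-1}\big(|\lambda'|+|\mu'|+|\omega|^2/|\xi|\big).
$$
Take $\varepsilon=(|\xi|^{1/2}+|\omega|)/|\xi|$ and integrate. Returning to $Y$ costs a factor $C/\varepsilon\le C|\xi|^{1/2}$.
\end{proof}

For $|\xi|\ge C_0(1+|\omega|)$, with $C_0$ large, we choose the branches of $p,s$ that equal $\xi+O(|\omega|^2/|\xi|)$. They agree with the principal branches for $\xi>0$. Apply Lemma~\ref{transfer} to $\psi_P(\pm p)$ from $Z'=-H$ and to $\psi_S(\pm s)$ from $Z'=-H_S$. This gives
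\begin{equation}\label{upper}
 |\Delta_j|\le C\exp\big(h_j\Re\xi+C|\xi|^{1/2}+C|\omega|\big),\qquad \Re\xi\ge0,\quad|\xi|\ge C_0(1+|\omega|).
\end{equation}

\subsection{The physical sheet}

\begin{lemma}\label{physical}
Let $\xi\to+\infty$, with $\omega^2$ real, $|\omega|$ bounded away from zero, and $\omega=o(\xi)$. Then $\log|\Delta_0|=o(\xi)$.
\end{lemma}

\begin{proof}
Let $\Psi=[\psi_P(p),\psi_S(s)]$, and let $\psi$ be a combination of its columns. On $(-\infty,Z)$ we have $\fa(\psi,\phi)=T\psi(Z)\cdot\phi(Z)$. Test with $\bar\psi$ and with constant vectors times $e^{\xi(\cdot-Z)}$. Lemma~\ref{coercive}(i) and the trace inequality show that $\xi|\psi(Z)|$, $|T\psi(Z)|$ and $\xi^{1/2}\|\psi\|$ are comparable. Hence $M(Z)=\xi\Psi(T\Psi)^{-1}$ and its inverse are uniformly bounded.

Let $Z$ be a point of continuity of $\lambda,\mu$, and dilate about $Z$ by the factor $\xi$. By Lemma~\ref{coercive}(ii), $M(Z)$ tends to the corresponding matrix of the homogeneous half space with parameters $\lambda(Z),\mu(Z)$ and $\zeta=(1,0)$. The same then holds for $\xi^{-1}\Psi'\Psi^{-1}$, which is a fixed affine function of $M(Z)^{-1}$. In the limit problem the decaying solutions are those with $v_-=\tilde v_+=0$. On them \eqref{jordan} is triangular with double eigenvalue $1$. Thus $\xi^{-1}\operatorname{tr}(\Psi'\Psi^{-1})\to2$ boundedly a.e., and
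$$
 \log|\det\Psi(0)|=\log|\det\Psi(-H)|+2H\xi+o(\xi).
$$
Now $\det\Psi(-H)=(\xi^2-ps)e^{-(p+s)H}$ and $|\omega|^2/\sigma_0\le|\xi^2-ps|\le C\xi^2$. Since $\Delta_0=\xi^2\det\Psi(0)/\det M(0)$, the lemma follows.
\end{proof}

\subsection{Two facts from function theory}

The first is the theorem of Cartwright and Levinson \cite[Chapter~III]{Koo}, in the form we need.

\begin{theorem}\label{levinson}
Let $F\not\equiv0$ be an even entire function of exponential type with $\int_\R\log^+|F(\ii x)|\,(1+x^2)^{-1}dx<\infty$. Put $\tau=\limsup_{\xi\to+\infty}\xi^{-1}\log|F(\xi)|$. Then $F$ has $2\tau r/\pi+o(r)$ zeros in $|\xi|\le r$, and its nonzero zeros satisfy $\sum|\Re\xi_n|/|\xi_n|^2<\infty$.
\end{theorem}

The second follows from the Nevanlinna factorization \cite[Theorems~9 and~10]{dB}. For $g$ bounded and holomorphic in $\Re\xi>\xi_0$, let
$$
 \delta(g)=-\limsup_{\xi\to+\infty}\xi^{-1}\log|g(\xi)|\ \ge0 .
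$$
This number is finite unless $g\equiv0$, and
\begin{equation}\label{meantype}
 \delta(g_1g_2)=\delta(g_1)+\delta(g_2),\qquad |g(\xi)|\le e^{-\delta(g)(\Re\xi-\xi_0)}\sup|g| .
\end{equation}

\section{Reflection matrix at imaginary frequency}

\subsection{Representation in terms of the Rayleigh determinant}

For $\zeta\in\Gamma$ we use the incident plane waves
$$
 V_P=(\xi,p)e^{-p(Z+H)},\qquad V_S=(s,\xi)e^{-s(Z+H_S)} .
$$
They solve \eqref{system} below $Z_P=-H$ and $Z_S=-H_S$, respectively. For $j\in\{P,S\}$, let $U_j$ be the solution with $TU_j(0)=0$ and $U_j-V_j\in H^1(-\infty,0)$.

To construct $U_j$, let $\chi_j$ decrease linearly from $1$ to $0$ on $[Z_j-|\zeta|^{-1},Z_j]$ and be constant on either side. On test functions, $\fa(\chi_jV_j,\cdot)$ is a functional supported in that interval, with norm $O(|\zeta|^{3/2})$. By Lemma~\ref{coercive}, $U_j$ exists, is unique and holomorphic in $\zeta$, and
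\begin{equation}\label{Ubound}
 \|U_j-\chi_jV_j\|\le C|\zeta|^{3/2}.
\end{equation}

The \emph{reflection matrix} is $R_{ij}=\{V_i,U_j\}$, evaluated anywhere below $Z_i$. It is symmetric, because $\{U_P,U_S\}=0$ and, below $-H$, $\{V_P,V_S\}=0$. Average $R_{PP}$ over the interval of length $|\zeta|^{-1}$ just below $Z_P$, and $R_{SP},R_{SS}$ over the one just below $Z_S$. Then \eqref{Ubound} gives $R=O(|\zeta|^3)$.

For $\omega\ne0$, expand $U_j$ in Jost solutions. By \eqref{wr}, $R_{ij}$ is a nonzero multiple of the amplitude of the reflected wave of type $i$ in $U_j$. Solving $TU_j(0)=0$ by Cramer's rule, we obtain
\begin{equation}\label{RDelta}
\begin{gathered}
 R_{PP}=2\omega^2p\,e^{-2pH}\frac{\Delta_1}{\Delta_0},\qquad R_{SS}=2\omega^2s\,e^{-2sH_S}\frac{\Delta_2}{\Delta_0},\\
 \det R=4\omega^4ps\,e^{-2pH-2sH_S}\frac{\Delta_3}{\Delta_0}.
\end{gathered}
\end{equation}

\subsection{Negligible functions and localization}

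\begin{definition}
Let $G$ be holomorphic and polynomially bounded on a connected open cone in $\C^2$. We call $G$ \emph{negligible} if for every compact subset $K$ of the cone there is $c>0$ such that $\sup_{\zeta\in K}|G(t\zeta)|=O(e^{-ct})$ as $t\to+\infty$.
\end{definition}

\begin{lemma}\label{spread}
If such a function $G$ satisfies $G(t\zeta)=O(e^{-ct})$ uniformly for $\zeta$ in a nonempty open subset of $\R^2$ contained in the cone, then $G$ is negligible.
\end{lemma}

\begin{proof}
On compact sets the functions $G(t\,\cdot)$ are bounded by a power of $t$. The two-constants theorem, applied in each variable in turn, carries exponential smallness from a real square to a complex bidisc, with a smaller $c$. It then carries it along any finite chain of overlapping bidiscs.
\end{proof}

Suppose that $H_S=H>0$, and put $y=Z+H$. For $0<\ell\le H$, the \emph{model of thickness $\ell$} is the medium on $\R$ that agrees with the given one for $y<\ell$ and has parameters $\lambda_0,\mu_0$ for $y>\ell$.

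For any medium on $\R$ with parameters $\lambda_0,\mu_0$ on $y<0$, we define $U_j$ and $R$ as before, now with $W_j=U_j-V_j\in H^1(\R)$. Write $\fa=\fa_0+\fb$, where $\fa_0$ is the form of the homogeneous medium. Green's formula on $y>0$, for $\fa$ and for $\fa_0$, gives $R_{ij}=\fb(V_i,U_j)$. Hence
\begin{equation}\label{variational}
 \fa(W_j,\cdot)=-\fb(V_j,\cdot),\qquad R_{ij}=\fb(V_i,V_j)-\fa(W_i,W_j).
\end{equation}

\begin{lemma}[Localization]\label{local}
The entries of the reflection matrices of the slab and of any of its models differ by negligible functions.
\end{lemma}

\begin{proof}
Mark the model by a tilde. Then $R_{ij}-\tilde R_{ij}=\{\tilde U_i,U_j\}$ on $y<\ell$. We use an Agmon estimate. Let $\theta=\exp(c_1|\zeta|\min(y_+,\ell))$ and $W=U_j-\chi_jV_j$. The functional $\fa(W,\cdot)$ is supported where $\theta=1$, and
$$
 \fa(W,\theta^2\overline W)=\fa(\theta W,\theta\overline W)+O(c_1)\|\theta W\|^2 .
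$$
For small $c_1$ this gives $\|\theta W\|\le C|\zeta|^{3/2}$. The same holds for the model. Now average the Wronskian over $\ell/2<y<\ell$.
\end{proof}

\subsection{Normal incidence}

At $\xi=0$ the system splits into the equations $(aU')'=k^2U$ with $a=\mu$ and $a=\sigma$. Correspondingly, let $(a_0,h)$ be $(\mu_0,H_S)$ or $(\sigma_0,H_P)$, and put $x=Z+h$. Let $\varphi(x,k)$ be the solution equal to $e^{-kx/\sqrt{a_0}}$ for $x<0$. We define $\varrho_a(k)$ by requiring that
$$
 U=\varphi(\cdot,k)+\varrho_a(k)\varphi(\cdot,-k)
$$
satisfy $aU'=0$ at $x=h$. Every solution with this boundary condition obeys
\begin{equation}\label{scalarenergy}
 -(aU'\overline U)(x)=\int_x^h(a|U'|^2+k^2|U|^2).
\end{equation}
Multiply by $\bar k$ and take real parts at $x=0$. This shows that for $\Re k>0$ the reflected amplitude is at most the incident one in modulus. So $\varrho_a$ is holomorphic there, and $|\varrho_a|\le1$.

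The next lemma is a local Borg--Marchenko theorem \cite{Si}. We adapt the proof of Bennewitz \cite{Be}.

\begin{lemma}\label{scalar}
We have $\delta(\varrho_a)=0$.
\end{lemma}

\begin{proof}
If $h=0$, then $\varrho_a=1$. Let $h>0$ and suppose that $\varrho_a(k)=O(e^{-ck})$ as $k\to+\infty$. For small $x>0$ consider
$$
 G(k)=k^{-1}\varphi(x,k)\,(a\varphi')(x,-k).
$$
By Gronwall's inequality, $|\varphi|+|a\varphi'/k|\le Ce^{Cx|k|}$. So $G$ is entire of exponential type. For imaginary $k$, the energy $|k\varphi|^2+|a\varphi'|^2/a$ changes at most by the factor $\exp(\operatorname{Var}\log a)$. So $G$ is bounded on $\ii\R$.

For $k>0$ we have the Wronskian identity
$$
 U\,(a\varphi')(x,-k)-(aU')\,\varphi(x,-k)=2k\sqrt{a_0}.
$$
Both $\varphi(x,-k)$ and $(a\varphi')(x,-k)$ are positive, and $U\cdot aU'\le0$ by \eqref{scalarenergy}. Hence each of the two products is $O(k)$. Inserting $\varphi(\cdot,k)=U-\varrho_a\varphi(\cdot,-k)$, we find $G(\pm k)=O(1+e^{(2Cx-c)k})$. This is bounded for small $x$.

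By the theorems of Phragm\'en--Lindel\"of and Liouville, $G$ is constant. Expansion at $k=0$ gives $0=G'(0)=x-a_0\int_0^xa^{-1}$ for all small $x$. So $a=a_0$ a.e.\ near $x=0$, contrary to the definition of $h$.
\end{proof}

\begin{corollary}\label{easy}
$R_{SS}$ is not negligible. If $H_P\ge H_S$, then neither is $R_{PP}$ nor $\det R$.
\end{corollary}

\begin{proof}
At $\xi=0$ the matrix $R$ is diagonal and $R_{SS}=-2k^2s\varrho_\mu$. If $H=H_P$, then also $R_{PP}=-2k^2p\varrho_\sigma$. Use Lemma~\ref{scalar} and \eqref{meantype}.
\end{proof}

\section{Slabs with constant \textit{P}-wave speed near the base}

In this section we treat the case that normal incidence leaves open.

\begin{proposition}\label{hard}
If $H_P<H_S$, then neither $R_{PP}$ nor $\det R$ is negligible.
\end{proposition}

Here $H=H_S$. By Lemma~\ref{local}, negligibility for the slab is equivalent to negligibility for any one of its models. For the rest of the section, $R$ refers to a model of thickness $\ell<H-H_P$. Thus
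$$
 \sigma\equiv\sigma_0,\qquad \mu=\mu_0+f(y),\qquad \operatorname{supp}f\subset[0,\ell].
$$
The function $f$ does not vanish a.e.\ on any interval $(0,\varepsilon)$. The limit $f(0+)$ exists, and we distinguish two cases.

\subsection{A jump at the base}

Let $\mu_1=\mu_0+f(0+)\ne\mu_0$. By dilation, \eqref{variational} and Lemma~\ref{coercive}(ii), $t^{-3}R(t\zeta)$ tends to the reflection matrix $R^0(\zeta)$ of two homogeneous half spaces with shear moduli $\mu_0,\mu_1$ and common $\sigma_0$.

Take $\xi=1$ and $k>0$, and put $s_1=(1-\omega^2/\mu_1)^{1/2}$. If $R^0_{PP}=0$, there is a nonzero solution made of \textit{P}- and \textit{S}-waves with exponents $(-p,s)$ for $y<0$ and $(-p,-s_1)$ for $y>0$. If $\det R^0=0$, the same holds with $(-p,-s)$ for $y<0$. In either case the $4\times4$ determinant of the data $(\psi,T\psi)$ of these four waves at $y=0$ vanishes.

If this happened for all $k>0$, we could continue the identity in $\omega^2$ through the upper half plane to $\omega^2=\sigma_0$, where $p=0$. By \eqref{pot}, the data there are
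$$
 (1,\,0,\,0,\,\sigma_0-2\mu_i),\qquad(*,\,1,\,\sigma_0-2\mu_i,\,*),\qquad i=0,1 .
$$
Their determinant is $\pm4(\mu_1-\mu_0)^2\ne0$, whatever the starred entries are. This proves Proposition~\ref{hard} when $f(0+)\ne0$.

\subsection{Second-order expansion}

From now on $f(0+)=0$, so $\varepsilon_\ell=\|f\|_\infty\to0$ as $\ell\to0$. Dividing the system by $\mu_0$, we may assume that $\mu_0=1$ and $\sigma_0=\beta>4/3$. We take $p_P=p$ and $p_S=s$ as independent variables, so that
$$
 X:=\xi^2=\frac{\beta p^2-s^2}{\beta-1}.
$$
Let $g_j=fe^{-p_jy}$, with Fourier transform $\hat g_j$, and put
$$
 m(z)=\int fe^{-zy}\,dy,\qquad Q(z)=\int f^2e^{-zy}\,dy .
$$
The function $Q$ is positive, decreasing and logarithmically convex. The behavior of $f$ at $0$ gives
\begin{equation}\label{Qfacts}
 zQ(z)\to0,\qquad z^{-1}\log Q(z)\to0\qquad(z\to+\infty).
\end{equation}
In particular, exponentially small errors are small compared with any power of $Q$. The following lemma is proved in Appendix~\ref{app}.

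\begin{lemma}\label{born}
Let $N\ge2$ and $\Sigma_N=\{p,s>0:\ 1/N\le s/p\le N\}$, and let $\ell$ be small, depending on $N$. Then $R_{PP}$, $R_{SS}$ and $R_{PS}^2$ extend to polynomially bounded holomorphic functions of $(p,s)$ in a connected complex cone containing $\Sigma_N$. On $\Sigma_N$, with $z=p+s$ and uniformly in $\ell$,
\begin{multline}\label{born2}
 R_{ij}=A_{ij}\,m(p_i+p_j)-\frac1{2\pi}\int K_{ij}(\eta)\hat g_i(-\eta)\hat g_j(\eta)\,d\eta\\
 +O\Big(\varepsilon_\ell z^4\sqrt{Q(2p_i)Q(2p_j)}\Big).
\end{multline}
On $\Sigma_2$ we also have
\begin{equation}\label{born1}
 R_{ij}=A_{ij}\,m(p_i+p_j)+O\big(z^4Q(p_i+p_j)\big).
\end{equation}
Here
$$
 A_{PP}=8Xp^2,\qquad A_{SS}=(s^2+X)^2+4Xs^2,\qquad A_{PS}=2\xi(p+s)(X+ps).
$$
Each $K_{ij}$ is homogeneous of degree four in $(\eta,\xi,p,s)$, and is a bounded rational function of $\eta\in\R$. Its limit $K_{ij}(\infty)$ is a polynomial in $\xi,p,s$. The diagonal ones are
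\begin{align*}
 K_{PP}&=4X\Big(p^2+\frac X\beta\Big)\frac{\eta^2+p^2}{\eta^2+s^2},\\
 K_{SS}&=A_{SS}\frac{\eta^2+X}{\eta^2+s^2}-4\Big(1-\frac1\beta\Big)X\,\frac{s^2\eta^2+X^2}{\eta^2+p^2}.
\end{align*}
\end{lemma}

The quadratic term cannot be discarded: if $f$ oscillates, $m$ may be much smaller than $Q$.

\subsection{Proof of Proposition~\ref{hard} when $f(0+)=0$}

The quotient
$$
 \gamma(s/p)=\frac{A_{PS}^2}{A_{PP}A_{SS}}=\frac{(p+s)^2(X+ps)^2}{2p^2A_{SS}}
$$
is a rational function with $\gamma(0)=\frac12$ and a pole at infinity. Hence $\gamma(x)\not\equiv\gamma(1/x)$. We fix $\kappa\in(0,1)$ so that $\gamma(x)\ne\gamma(1/x)$ for $1<x\le1+\kappa$, and so that no $A_{ij}$ vanishes for $(1+\kappa)^{-1}\le s/p\le1+\kappa$. Let $J_t=[t,(1+\kappa)t]$.

\medskip\noindent\emph{Step 1. For small $\ell$ there is $c>0$ such that, for all large $t$,}
\begin{equation}\label{diaglower}
 |R_{PP}|\ge ct^4Q(2p),\qquad |R_{SS}|\ge ct^4Q(2s)
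\end{equation}
\emph{for all $(2p,2s)\in J_t\times J_t$ outside a set of relative measure at most $1/50$.}

Consider pairs $(m_0,\nu)$, where $m_0\in\R$, $\nu$ is a nonnegative measure on $\R\cup\{\infty\}$ of mass $|\nu|$, and $|m_0|+|\nu|=1$. These pairs form a weak-$*$ compact set. To each we associate the real analytic functions of $x>0$
\begin{align*}
 \phi_P(x)&=\Big(A_{PP}m_0-\int K_{PP}\,d\nu\Big)_{p=1,\,s=x},\\
 \phi_S(x)&=\Big(A_{SS}m_0-\int K_{SS}\,d\nu\Big)_{p=x,\,s=1}.
\end{align*}
Neither vanishes identically. Indeed, at $s=\beta p$ we have $K_{PP}=0\ne A_{PP}$, so $\phi_P(\beta)=0$ forces $m_0=0$. Then $\phi_P(1)=0$ forces $\nu=0$. Next, $X^{-3}\phi_S(x)\to-\int(\eta^2+1)^{-1}d\nu$ as $x\to\infty$. So $\phi_S\equiv0$ forces $\nu$ to be concentrated at infinity. In that case
$$
 \phi_S=(X^2+6X+1)(m_0-|\nu|)+4(1-1/\beta)X|\nu| ,
$$
which is not the zero polynomial.

The functions $\phi_j\in C[\frac12,2]$ depend continuously on the pair. By compactness, the measure of $\{x\in[\frac12,2]:|\phi_j(x)|\le c\}$ tends to zero with $c$, uniformly in the pair. For fixed $p$, apply this to $(m(2p),|\hat g_P|^2d\eta/2\pi)$ divided by $|m(2p)|+Q(2p)$. Do the same for $\phi_S$ with $s$ fixed, and use Fubini's theorem. The threshold $c$ does not depend on $\ell$, so the remainder in \eqref{born2} is absorbed for small $\ell$. This proves \eqref{diaglower}.

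\medskip
By \eqref{diaglower}, \eqref{Qfacts} and Lemma~\ref{spread}, $R_{PP}$ is not negligible. Suppose now that $\det R$ is negligible. Lemmas~\ref{local}, \ref{born} and \ref{spread} show that, for every $N$ and all sufficiently small $\ell$,
\begin{equation}\label{rankone}
 R_{PP}R_{SS}=R_{PS}^2+O(e^{-c(p+s)})\qquad\text{on }\Sigma_N .
\end{equation}
We fix $\ell$ so that Step 1 applies and \eqref{rankone} holds with $N=2$. Call a sequence $z_n\to\infty$ \emph{dominant} if $|m(z_n)|/Q(z_n)\to\infty$.

\medskip\noindent\emph{Step 2. There are no dominant sequences $z_n,z_n'$ with $z_n'/z_n\to x\in(1,1+\kappa]$.}

Otherwise take $(2p,2s)=(z_n,z_n')$, and let $z_n''=p+s$ be the midpoint. By \eqref{born1},
$$
 R_{PP}R_{SS}=A_{PP}A_{SS}\,m(z_n)m(z_n')(1+o(1)).
$$
Since $Q(z_n)Q(z_n')\ge Q(z_n'')^2$, it follows from \eqref{rankone} that $|R_{PS}|/(z_n^4Q(z_n''))\to\infty$. Then \eqref{born1} gives $R_{PS}=A_{PS}m(z_n'')(1+o(1))$. Consequently
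$$
 m(z_n)m(z_n')/m(z_n'')^2\to\gamma(x).
$$
The choice $(2p,2s)=(z_n',z_n)$ shows that the same quotient tends to $\gamma(1/x)$. This contradicts the choice of $\kappa$.

\medskip\noindent\emph{Step 3. For all large $z$,}
\begin{equation}\label{doubling}
 Q(z)\le CQ(2z),\qquad |m(z)|\le CQ(z).
\end{equation}

By Step 2 there is $C$ such that, for large $t$, the set $\{z\in J_t:|m(z)|>CQ(z)\}$ has diameter at most $\kappa t/100$. The pairs in $J_t\times J_t$ with midpoint in this set have relative measure at most $1/50$. Together with Step 1, this lets us choose $z_1=2p$ in the first third of $J_t$ and $z_2=2s$ in the last third, so that \eqref{diaglower} holds and $|m(p+s)|\le CQ(p+s)$. Then \eqref{rankone} and \eqref{born1} give $Q(z_1)Q(z_2)\le CQ(p+s)^2$. For the convex function $v=\log Q$ this means
$$
 \int_{z_1}^{z_2}\min(z-z_1,z_2-z)\,v''(z)\,dz\le C .
$$
So the integral of $v''$ over the middle ninth of $J_t$ is at most $C/t$. Sum over a geometric sequence of values of $t$. Since $v'(+\infty)=0$ by \eqref{Qfacts}, we obtain $|v'(z)|\le C/z$. This gives the first inequality in \eqref{doubling}.

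If the second one fails, there is a dominant sequence $z_n$. Take $2p=(1-\kappa/4)z_n$ and $2s=(1+\kappa/4)z_n$. The values of $Q$ at $2p$, $2s$ and $z_n$ are now comparable. By \eqref{rankone} and \eqref{born1},
$$
 \Big(1+\frac{|m(2p)|}{Q(2p)}\Big)\Big(1+\frac{|m(2s)|}{Q(2s)}\Big)\to\infty .
$$
So one of the sequences $(1\pm\kappa/4)z_n$ has a dominant subsequence, contrary to Step 2.

\medskip\noindent\emph{Step 4. The limit equation.}

We choose scales in the manner of P\'olya peaks. Let $t_n$ minimize $zQ(z)$ on $[1,n]$. By \eqref{Qfacts}, $t_n\to\infty$. By \eqref{doubling}, the functions $Q(t_nz)/Q(t_n)$ and $m(t_nz)/Q(t_n)$ are locally bounded on $(0,\infty)$, uniformly in $n$. Let $Q_*$ and $m_*$ be their pointwise limits along a free ultrafilter; no regularity of $m_*$ will be used. These limits are locally bounded, and
\begin{equation}\label{star}
 Q_*>0,\qquad |m_*|\le CQ_*,\qquad Q_*(z)\ge1/z\quad\text{for }z\le1 .
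\end{equation}

Put $f_n(y)=(t_nQ(t_n))^{-1/2}f(y/t_n)$. Then $\int f_n^2e^{-zy}dy=Q(t_nz)/Q(t_n)$ is bounded for each $z>0$. So the Laplace transforms $\mathcal Lf_n$ are locally uniformly bounded in $\Re z>0$. On the positive axis,
$$
 \mathcal Lf_n(z)=(t_nQ(t_n))^{1/2}\,\frac{m(t_nz)}{Q(t_n)}\to0 .
$$
By Vitali's theorem, $\mathcal Lf_n\to0$ locally uniformly in $\Re z>0$.

Fix any $p,s>0$. At $(t_np,t_ns)$, the integral term of \eqref{born2}, divided by $t_n^4Q(t_n)$, is
$$
 \frac1{2\pi}\int K_{ij}(\eta)\,\mathcal Lf_n(p_i-\ii\eta)\,\mathcal Lf_n(p_j+\ii\eta)\,d\eta .
$$
The two transforms are bounded in $L^2(d\eta)$ and tend to zero locally uniformly. We may therefore replace $K_{ij}(\eta)$ by $K_{ij}(\infty)$. By Parseval's identity the limit is $K_{ij}(\infty)Q_*(p_i+p_j)$.

Decreasing $\ell$ changes $m$ and $Q$ by exponentially small amounts. So this calculation holds for every smaller $\ell$, with the same $t_n,m_*,Q_*$. We take $N$ with $(p,s)\in\Sigma_N$, pass to the limit in \eqref{born2} and \eqref{rankone}, and then let $\ell\to0$. The result is
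\begin{equation}\label{limiteq}
 R^*_{PP}R^*_{SS}=(R^*_{PS})^2\qquad\text{for all }p,s>0,
\end{equation}
where $R^*_{ij}=A_{ij}m_*(p_i+p_j)-K_{ij}(\infty)Q_*(p_i+p_j)$. The term with $Q_*$ is the familiar correction for fine layering \cite{Ba}. Explicitly,
\begin{align*}
 R^*_{PP}&=4X\big[2p^2m_*(2p)-(p^2+X/\beta)Q_*(2p)\big],\\
 R^*_{SS}&=(s^2+X)^2(m_*-Q_*)(2s)+4Xs^2(m_*-Q_*/\beta)(2s).
\end{align*}

\medskip\noindent\emph{Step 5. Equations \eqref{star} and \eqref{limiteq} are incompatible.}

The right side of \eqref{limiteq} stays bounded when one of $p,s$ tends to zero and the other is fixed. Let first $p\to0$. Then $X\to-s^2/(\beta-1)$, and $|R^*_{PP}|\to\infty$ by \eqref{star}. Hence $R^*_{SS}\to0$, that is,
\begin{equation}\label{rel}
 (\beta-2)^2(m_*-Q_*)=4(\beta-1)(m_*-Q_*/\beta)\qquad\text{on }(0,\infty).
\end{equation}
This has the form $\alpha m_*=\alpha'Q_*$, with constants satisfying $\alpha'-\alpha=4(\beta-1)^2/\beta\neq0$. Since $Q_*>0$, we get $m_*=\vartheta Q_*$ with a constant $\vartheta\ne1$.

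Now let $s\to0$. Then $X\to\beta p^2/(\beta-1)$, and $|R^*_{SS}|\to\infty$ because $\vartheta\ne1$. Hence $R^*_{PP}\to0$, which means $\vartheta=\beta/(2\beta-2)$. Substitution in \eqref{rel} gives
$$
 \beta(2-\beta)^3=4(\beta-1)\big((\beta-1)^2+1\big).
$$
For $\beta>4/3$ the left side is less than $1$ and the right side exceeds $4/3$. This contradiction completes the proof of Proposition~\ref{hard}. \qed

\section{Exact type of $F$ and proof of the main results}

For $\omega>0$ we put $\tau(\omega)=\limsup_{\xi\to+\infty}\xi^{-1}\log|F(\xi)|$.

\subsection{The counting law}

\begin{theorem}[Exact density]\label{main}
Let $\lambda,\mu$ be of bounded variation, be constant near $-\infty$, and satisfy \eqref{ell}.
\begin{enumerate}
\item[(i)] For every $\omega>0$ we have $\tau(\omega)\le4(H+H_S)$, and the zeros $\xi_n$ of $F$ satisfy
$$
 \cN(r,\omega)=\frac{2\tau(\omega)}{\pi}\,r+o(r),\qquad\sum_{\xi_n\neq0}\frac{|\Re\xi_n|}{|\xi_n|^2}<\infty .
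$$
\item[(ii)] For every $\varepsilon>0$, each bounded interval contains only finitely many $\omega>0$ with $\tau(\omega)\le4(H+H_S)-\varepsilon$. In particular, \eqref{new} holds for all $\omega>0$ outside a countable set.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\omega>0$. The branch points of $p$ and $s$ are distinct, so the Riemann surface is connected. For large positive $\xi$ we have $\zeta\in\Gamma$, and hence $\Delta_0\ne0$. Thus no $\Delta_j$ vanishes identically, and $F\not\equiv0$. By \eqref{upper} and evenness,
$$
 |F(\xi)|\le C_\omega\exp\big(4(H+H_S)|\Re\xi|+C|\xi|^{1/2}\big),\qquad\xi\in\C .
$$
Part (i) follows from Theorem~\ref{levinson}.

For (ii), put $G_j(\xi,\omega)=\Delta_j\exp(-h_j\xi-C_1\sqrt\xi)$, with $C_1$ large. By \eqref{upper}, these holomorphic functions satisfy $|G_j|\le Ce^{C|\omega|}$ for $\omega\in\C$ and $\Re\xi\ge C_0(1+|\omega|)$. By \eqref{meantype},
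\begin{equation}\label{deficit}
 4(H+H_S)-\tau(\omega)=\sum_{j=0}^3\delta(G_j(\cdot,\omega)),\qquad\omega>0 .
\end{equation}
Suppose that (ii) fails. Then there are $j$ and $\delta_0>0$ such that $\delta(G_j(\cdot,\omega_n))\ge\delta_0$ for a bounded sequence of distinct $\omega_n$. For any $\Omega>\sup\omega_n$, the function
$$
 \check G(x,\omega)=\frac1{2\pi\ii}\int_{\Re\xi=C_0(1+\Omega)}G_j(\xi,\omega)\,e^{x\xi}\,\frac{d\xi}{\xi^2}
$$
is holomorphic in $|\omega|<\Omega$. Moving the contour to the right and using \eqref{meantype}, we see that $\check G(x,\omega_n)=0$ for $x<\delta_0$. By the identity theorem the same holds for all $|\omega|<\Omega$. Since $\Omega$ is arbitrary, Laplace inversion gives $\delta(G_j(\cdot,\omega))\ge\delta_0$ for every $\omega\in\C$.

Apply \eqref{meantype} once more, in the half plane $\Re\xi>C_0(1+k)$, with $\omega=\ii k$ and $k>0$. We obtain
$$
 |\Delta_j|\le C\exp\big((h_j-\delta_0)\xi+C\sqrt\xi+Ck\big),\qquad\xi>C_0(1+k).
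$$
By Lemma~\ref{physical}, if $\varepsilon_1$ is small then $|\Delta_0|\ge e^{-\delta_0\xi/4}$ for $1\le k\le\varepsilon_1\xi$. After decreasing $\varepsilon_1$, we therefore have
$$
 e^{-h_j\xi}\,|\Delta_j/\Delta_0|\le Ce^{-\delta_0\xi/2},\qquad1\le k\le\varepsilon_1\xi .
$$
For $j=0$ this is absurd. For $j=1,2,3$, note that $p,s\ge\xi$. Then \eqref{RDelta} and Lemma~\ref{spread} show that $R_{PP}$, $R_{SS}$ or $\det R$, respectively, is negligible. This contradicts Corollary~\ref{easy} or Proposition~\ref{hard}.
\end{proof}

\subsection{Slabs without exceptional frequencies}

The next proof uses energy inequalities of the kind employed in the detection of inclusions; see \cite{Ik}.

\begin{theorem}\label{sign}
Assume in addition that $H_S=H>0$. Suppose that, on some interval $(-H,-H+\ell)$, the functions $\mu-\mu_0$ and $\lambda+\mu-\lambda_0-\mu_0$ are both nonnegative or both nonpositive. Then $\cN(r,\omega)=16Hr/\pi+o(r)$ for every $\omega>0$.
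\end{theorem}

\begin{proof}
Fix $\omega$, let $\xi\to+\infty$, and consider the model of thickness $\ell$. The forms $\fa,\fa_0$ are real and coercive, and $\fb$ is semidefinite. For a unit vector $v\in\R^2$ put $V=v_1V_P+v_2V_S$ and $W=v_1W_P+v_2W_S$. By \eqref{variational},
$$
 v\cdot Rv=\fb(V,V)-\fa(W,W),\qquad\fa(W,W)=-\fb(V,W).
$$
If $\fb\le0$, then $v\cdot Rv\le\fb(V,V)$. If $\fb\ge0$, then $\fa_0\ge c\fa$ gives $\fb\le(1-c)\fa$, and the Cauchy--Schwarz inequality for $\fb$ gives $\fa(W,W)\le(1-c)\fb(V,V)$. In both cases,
$$
 |v\cdot Rv|\ge c\int_0^\ell|\mu-\mu_0|\,\big(e_2(V)^2+e_3(V)^2\big)\,dy .
$$
Now
$$
 \begin{pmatrix}e_2(V)\\-e_3(V)\end{pmatrix}=\begin{pmatrix}\xi^2+p^2&2\xi s\\2\xi p&\xi^2+s^2\end{pmatrix}\begin{pmatrix}v_1e^{-py}\\v_2e^{-sy}\end{pmatrix}.
$$
The determinant of this matrix is $(\xi^2-ps)^2+\xi^2(p-s)^2\ge\omega^4/\sigma_0^2$. Also $\int_0^\varepsilon|\mu-\mu_0|\,dy>0$ for each $\varepsilon>0$. Hence $|v\cdot Rv|\ge c_\varepsilon\xi^{-4}e^{-2\varepsilon\xi}$ for every small $\varepsilon$, uniformly in $v$.

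It follows that $|R_{PP}|$, $|R_{SS}|$ and $|\det R|$ are all $e^{o(\xi)}$. By Lemma~\ref{local} the same holds for the slab. Now \eqref{RDelta} and Lemma~\ref{physical} give $\log|\Delta_j|=h_j\xi+o(\xi)$ for each $j$. So $\tau(\omega)=8H$.
\end{proof}

\subsection{Existence of exceptional frequencies}

We use the following results on the $A$-function. Let $q\in L^1(0,b)$ be real, and let $P_1$ solve $P''=(\xi^2+q)P$ with $P_1(0)=1$ and $P_1(b)=0$. Simon \cite[Theorems~1.4 and~2.5]{Si} proved that there is $\mathcal A\in L^1(0,b)$ with
\begin{equation}\label{simon}
 -P_1'(0)=\xi+\int_0^b\mathcal A(\alpha)e^{-2\alpha\xi}\,d\alpha+O(e^{-(2b-\varepsilon)\xi}),\qquad\xi\to+\infty,
\end{equation}
for every $\varepsilon>0$. The restriction of $\mathcal A$ to $(0,b')$ depends only on that of $q$. The difference $\mathcal A-q$ is continuous and vanishes at $0$, and it is $C^2$ if $q$ is continuous.

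Remling \cite{Re} proved that a real $\mathcal A\in L^1(0,b)$ arises in this way if and only if $I+\mathcal K_{\mathcal A}>0$ on $L^2(0,b)$. Here $\mathcal K_{\mathcal A}$ is an explicit self-adjoint integral operator whose kernel is bounded by a constant times $\|\mathcal A\|_{L^1(0,b)}$. We need only the consequence that every real continuous function is an $A$-function on a sufficiently short interval.

\begin{theorem}\label{exceptional}
Let $\omega>0$, and let $\lambda_0,\mu_0$ satisfy \eqref{ell}. There is a slab with $H_S=H>0$, in which $\mu$ is constant and $\lambda$ is $C^2$ up to the boundary, such that
$$
 \cN(r,\omega)\le\frac{12H}{\pi}\,r+o(r).
$$
\end{theorem}

\begin{proof}
Let $\mu=\mu_1\ne\mu_0$ for $0<y<H$. Put $d=2(\mu_1-\mu_0)/\omega^2$ and $s_1=(\xi^2-\omega^2/\mu_1)^{1/2}$. By \eqref{pot} and the continuity of $(\psi,T\psi)$, the continuations of $V_P$ and $V_S$ into the slab have potentials with the following data $(P,P',S,S')$ at $y=0+$:
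$$
 \big(1+d\xi^2,\ (d\xi^2-1)p,\ d\xi p,\ d\xi^3\big),\qquad\big(d\xi s,\ d\xi^3,\ 1+d\xi^2,\ (d\xi^2-1)s\big).
$$
Take $q=-\omega^2/\sigma$ and $b=H$, and put $n=-P_1'(0)$. Let $P_2$ be the solution with $P_2(0)=0$ and $P_2'(0)=1$. In the slab,
\begin{align*}
 P&=P(0)P_1+(P'+nP)(0)\,P_2,\\
 S&=S(0)e^{-s_1y}+(S'+s_1S)(0)\,s_1^{-1}\sinh(s_1y).
\end{align*}
Let $\xi\to+\infty$. Up to powers of $\xi$, the Cauchy data at $y=H$ are $O(e^{-H\xi})$ for the first terms and $O(e^{H\xi})$ for the second. Therefore
\begin{equation}\label{D3}
 |\Delta_3|\le C\xi^Ce^{2H\xi}\big(1+e^{2H\xi}|D|\big),
\end{equation}
where $D$ is the determinant of the coefficients of the second terms:
\begin{align*}
 D&=[d\xi^2(n+p)+n-p]\,[d\xi^2(s_1+s)+s_1-s]-d^2\xi^2(\xi^2+ns)(\xi^2+ps_1)\\
 &=\xi^2\big[2dE-d(2+dE)E_1\big]+(\xi^2-ps_1-E_1)(1-s/s_1).
\end{align*}
Here $E=\xi^2-ps$ and $E_1=\xi^2-ns_1$.

Regard $\xi^{-2}D=0$ as a linear equation for $E_1$. Its coefficients are holomorphic functions of $\xi^{-2}$ near $0$, real for real $\xi$, and $E(\infty)=\frac12\omega^2(\sigma_0^{-1}+\mu_0^{-1})$. For small $d\ne0$ its solution is of the same kind, with $E_1(\infty)=2E(\infty)/(2+dE(\infty))$. The corresponding value of $n$ is $n_*=(\xi^2-E_1)/s_1$. The function $n_*-\xi$ is holomorphic at infinity and vanishes there. Inverting its Laurent series term by term, we get, for large $\xi$,
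$$
 n_*=\xi+\int_0^\infty\mathcal A(\alpha)e^{-2\alpha\xi}\,d\alpha,\qquad\mathcal A(0)=\frac{\omega^2}{\mu_1}-2E_1(\infty),
$$
with $\mathcal A$ real and entire of exponential type. As $\mu_1\to\mu_0$, we have $\mathcal A(0)\to-\omega^2/\sigma_0$.

Fix $\mu_1\ne\mu_0$ close to $\mu_0$. By the quoted results, $\mathcal A$ is the $A$-function of a potential $q$ on a short interval. This $q$ is continuous, hence $C^2$, and $q(0)=\mathcal A(0)$. For small $H$, the function $\sigma=-\omega^2/q$ is close to $\sigma_0$ on $[0,H]$. So $\lambda=\sigma-2\mu_1$ and $\mu_1$ satisfy \eqref{ell}.

For this slab, \eqref{simon} gives $n-n_*=O(e^{-(2H-\varepsilon)\xi})$ for every $\varepsilon>0$, and the same bound follows for $D$. By \eqref{D3}, $\delta(G_3(\cdot,\omega))\ge2H$. Now \eqref{deficit} gives $\tau(\omega)\le6H$.
\end{proof}

\section{Discussion}

The density of the wavenumber resonances involves two depths, because a shear wave passes unchanged through a region in which only $\lambda$ varies. Outside a countable set of frequencies, the four sheets contribute $0$, $2H$, $2H_S$ and $2H+2H_S$ to the type of $F$. The resonances at one such frequency therefore determine $H+H_S$, and \eqref{old} holds there exactly when $H_S=H$. Theorem~\ref{exceptional} shows that this reading can fail at an individual frequency, which matters for the inverse resonance problem proposed in \cite{dHI}.

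Some questions remain open. Our exceptional slab has a jump at its base, and we do not know whether smooth media can have exceptional frequencies. We also do not know whether exceptional frequencies can accumulate at a finite point. Variable mass density and resonance-free regions are not considered here.

\appendix

\section{Expansion of the reflection matrix}\label{app}

We prove Lemma~\ref{born}. Since $\sigma$ is constant, $\lambda-\lambda_0=-2f$. Hence
$$
 \fb(\psi,\tilde\psi)=\int f\,\big[(u'-\xi w)(\tilde u'-\xi\tilde w)-2\xi(u\tilde w'+w'\tilde u)\big]\,dy .
$$
Inserting the incident waves gives $\fb(V_i,V_j)=A_{ij}m(p_i+p_j)$. The functionals $\Phi_j=\fb(V_j,\cdot)$ are the distributions
\begin{align*}
 \Phi_P&=2\xi\,(g_P'+pg_P)\,(p,\ \xi),\\
 \Phi_S&=\big((s^2+X)g_S'+2Xsg_S,\ \ 2\xi sg_S'+\xi(s^2+X)g_S\big).
\end{align*}

Let $L$ and $B$ be the operators $H^1(\R)\to H^{-1}(\R)$ defined by $\fa_0$ and $\fb$. Write $\partial=d/dy$ and $\mathcal D\psi=\xi u+w'$. Integration by parts gives $L=s^2-\partial^2+(\beta-1)\mathcal D^{\rm T}\mathcal D$, where $\mathcal D\mathcal D^{\rm T}=X-\partial^2$. Since $s^2+(\beta-1)X=\beta p^2$,
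\begin{equation}\label{Linv}
 L^{-1}=(s^2-\partial^2)^{-1}\Big[I-\Big(1-\frac1\beta\Big)\mathcal D^{\rm T}(p^2-\partial^2)^{-1}\mathcal D\Big].
\end{equation}
Use the norm $(\|\psi'\|_2^2+|z|^2\|\psi\|_2^2)^{1/2}$ and its dual. On a narrow complex cone around $\Sigma_N$,
$$
 \|L^{-1}\|\le C_N,\qquad\|B\|\le C_N\varepsilon_\ell,\qquad\|\Phi_j\|\le C_N|z|^2\|g_j\|_2 .
$$
For small $\ell$, \eqref{variational} therefore becomes the convergent series
\begin{equation}\label{series}
 R_{ij}=A_{ij}m(p_i+p_j)-\sum_{n\ge0}\big\langle\Phi_i,\,L^{-1}(-BL^{-1})^n\Phi_j\big\rangle .
\end{equation}
This provides the extension. By the symmetry $(\xi,u)\mapsto(-\xi,-u)$, the diagonal entries are even in $\xi$ and $R_{PS}$ is odd. So $R_{PP}$, $R_{SS}$ and $R_{PS}^2$ are holomorphic in $(p,s)$.

On $\Sigma_N$ we have $\|g_j\|_2^2=Q(2p_j)$, so the terms with $n\ge1$ give the remainder in \eqref{born2}. The term with $n=0$ defines $K_{ij}$ by Parseval's identity. To compute it, note that
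$$
 \mathcal D\Phi_P=2X(\partial+p)^2g_P,\qquad\mathcal D\Phi_S=2\xi(\partial+s)(s\partial+X)g_S .
$$
Also, $\hat\Phi_j(-\eta)\cdot\hat\Phi_j(\eta)$ equals $|\hat g_j(\eta)|^2$ times
$$
 4X(p^2+X)(\eta^2+p^2)\quad(j=P),\qquad A_{SS}(\eta^2+X)\quad(j=S).
$$
Inserting these expressions in \eqref{Linv} gives the stated $K_{PP}$ and $K_{SS}$. The terms of highest order in $\eta$ give $K_{PS}(\infty)=2\xi p(s^2+X)+4\xi Xs/\beta$.

Finally we prove \eqref{born1}. For $i=j$ it follows at once from \eqref{series}. For the off-diagonal entry put $\theta=(s-p)/2$, so that
$$
 e^{-\theta y}g_P=e^{\theta y}g_S=fe^{-(p+s)y/2}.
$$
On $\Sigma_2$ we have $|\theta|\le\frac12\min(p,s)$. The operator $e^{\theta y}L^{-1}e^{-\theta y}$ has the symbol of \eqref{Linv} evaluated at $\eta+\ii\theta$, so it is uniformly bounded. The operator $e^{\theta y}Be^{-\theta y}$ has norm $O(\varepsilon_\ell)$. Both $e^{-\theta y}\Phi_P$ and $e^{\theta y}\Phi_S$ have norm $O(z^2Q(p+s)^{1/2})$. Conjugating each factor in \eqref{series} now bounds the sum by $Cz^4Q(p+s)$. \qed

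\end{document}
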